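\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\OGA}{\mathrm{OGA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\forces}{\Vdash}

\title{OGA and the exact degree of entangledness of Suslin lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1\le n\le\omega$ we construct, without large cardinals, a model of the Open Graph Axiom in which some Suslin line is weakly $k$-entangled for all finite $k\le n$ and, if $n$ is finite, no Suslin line is weakly $(n+1)$-entangled. The cases $n\ge2$ remove the supercompact cardinal from a theorem of Mart\'inez-Ranero and Polymeris and strengthen its conclusion. The case $n=1$ gives a model with a Suslin line and no $2$-entangled linear order.
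\end{abstract}
\maketitle

\section{Introduction and main results}

An uncountable linear order $L$ is \emph{$k$-entangled} when each of the $2^k$ ways of comparing two $k$-tuples coordinatewise occurs in every uncountable family of pairwise disjoint increasing $k$-tuples from $L$. The notion is due to Abraham and Shelah \cite{AS81}. Todorcevic \cite{To85} noted that $2$-entangled orders are c.c.c.\ and that $3$-entangled orders are separable, so a Suslin line is at most $2$-entangled. Krueger \cite{Kr} introduced a finer scale: $L$ is \emph{weakly $k$-entangled} if the requirement holds for the families whose coordinates are separated by $k-1$ fixed points. He showed that the two notions agree for dense c.c.c.\ orders when $k=2$, and he forced a Suslin line that is weakly $k$-entangled for all $k$. Carroy, Levine and Notaro \cite{CLN} obtained a $2$-entangled Suslin line from $\diamondsuit$.

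Under the Open Graph Axiom ($\OGA$), only Suslin lines can be $2$-entangled. Mart\'inez-Ranero and Polymeris \cite{MP} used a supercompact cardinal to obtain a model of $\OGA+\mathfrak c=\omega_2$ with such a line, and asked whether large cardinals can be avoided. We show that they can, and that the largest degree of weak entangledness of a Suslin line can be prescribed.

\begin{theorem}\label{thm:main}
Let $1\le n\le\omega$. If $\ZFC$ is consistent, then so is $\ZFC+\OGA+\mathfrak c=\omega_2$ together with the following statements.
\begin{enumerate}[\rm(1)]
\item Some dense Suslin line is weakly $k$-entangled for every finite $k\le n$.
\item If $n<\omega$, no Suslin line is weakly $(n+1)$-entangled.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If $\ZFC$ is consistent, then the existence of a $2$-entangled linear order is independent of $\ZFC+\OGA+\mathfrak c=\omega_2+{}$``there is a Suslin line''.
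\end{corollary}

In particular, $\ZFC$ cannot produce a $2$-entangled Suslin line from an arbitrary Suslin line. For sets of reals, the consistency of having an $n$-entangled set but no $(n+1)$-entangled one is due to Cruz Chapital \cite{Cr}.

Most of the work goes into (2). We start with a free Suslin tree $S$. The iteration destroys its freeness, and we have to control what is left of it. There are five steps.

\begin{itemize}
\item \emph{Step 1.} We isolate a weakening of freeness, relative to a countable model and a partition of a level of $S$ (Section~\ref{sec:good}).
\item \emph{Step 2.} We show that it survives Todorcevic's posets for $\OGA$, and the posets that add antichains to Suslin trees unrelated to $S$ (Section~\ref{sec:ccc}). This builds on Farah's use of Suslin trees together with $\OGA$ \cite{Fa}.
\item \emph{Step 3.} For the remaining trees we force a family of $(n+1)$-tuples that omits a type (Section~\ref{sec:omit}). The poset descends from the club-isomorphism forcing of Abraham and Shelah \cite{AS85}. Its acyclicity requirement is a relative of the separation property of Krueger and Stejskalov\'a \cite{KS}.
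\item \emph{Step 4.} We prove a preservation theorem for countable support iterations, by an argument modelled on the preservation of Suslin trees \cite{Mi} (Section~\ref{sec:iter}).
\item \emph{Step 5.} We iterate over $\mathrm L$ and check that every Suslin line is dealt with (Section~\ref{sec:model}). The plan of keeping one free tree and destroying the trees unrelated to it goes back to \cite{AS85}.
\end{itemize}

\section{Preliminaries}

\subsection{Trees and lexicographic orderings}
Our trees have a root, countable levels and height at most $\omega_1$. We write $\sqsubseteq$ for the tree order, $T_\gamma$ for a level, $T\res C$ for the nodes with height in $C$, and $x\res\gamma$ for the restriction of a node. A \emph{subtree} is a downward closed subset. The \emph{cone} $T[s]$ consists of the nodes comparable with $s$. A tree is \emph{well-pruned} if every node has extensions of all larger countable heights. A \emph{Suslin tree} is a well-pruned tree with no uncountable chains or antichains. It is \emph{normal} if every node has infinitely many immediate successors and nodes of limit height are determined by their predecessors.

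Level products are written with $\otimes$, and $S^k$ is the level power. A normal Suslin tree $S$ is \emph{free} if $S[s_1]\otimes\dots\otimes S[s_k]$ is Suslin whenever $s_1,\dots,s_k$ are distinct nodes of the same height. By a theorem of Jensen, free trees exist under $\diamondsuit$; see \cite{DJ}.

Throughout, $N$ is a countable elementary submodel of a large $H(\theta)$ and $\delta=N\cap\omega_1$. A node $x$ of height $\delta$ \emph{adheres} to a subtree $U$ if all its strict predecessors lie in $U$; it need not itself belong to $U$. Let $P\in N$ be a well-pruned subtree to which $x$ adheres. We call $x$ \emph{$N$-generic for $P$} if every subtree $U\in N$ to which $x$ adheres includes a \emph{cone of $P$ around $x$}, that is, $P[s]$ for some $s\sqsubset x$. Equivalently, every dense open subset of $P$ in $N$ contains a strict predecessor of $x$.

\begin{lemma}\label{lem:trees}\leavevmode
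\begin{enumerate}[\rm(a)]
\item A well-pruned tree $T\in N$ has no uncountable antichain if and only if every node of $T_\delta$ is $N$-generic for $T$.
\item Every uncountable subtree of a Suslin tree includes a cone.
\item If a map between Suslin trees preserves heights and order, then preimages of dense open sets are dense open.
\end{enumerate}
\end{lemma}

Parts (a) and (b) are standard, and (c) follows by applying (b) to images of cones. By (c), genericity passes along inclusions and coordinate projections between Suslin trees in $N$.

An \emph{ordered Suslin tree} is a normal Suslin tree $T$ with extra structure. Each node $t$ has a countable set of \emph{points} attached to it. These points and the immediate successors of $t$ are together ordered like the rationals, with both kinds dense. We view the points as leaves immediately above $t$, but assign them the height of $t$. Incomparable nodes or points are compared lexicographically by $<$.

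Let $L(T)$ be the set of all points. The set $I_t$ of points above $t$ is convex, and every nonempty open interval includes some $I_t$. So $L(T)$ is a dense \emph{Suslin line}: it is c.c.c.\ and is not separable in the order topology. The nodes $s\sqsupseteq t$ form an ordered Suslin tree $T^{(t)}$, whose heights agree with those of $T$ from some point on.

\begin{lemma}\label{lem:line}
Every Suslin line $L$ includes a copy of some $L(T)$.
\end{lemma}
\begin{proof}
Identify two points if the interval between them is separable, keep one point from each class, and discard endpoints. We may thus assume that $L$ is dense, has no endpoints and has no separable nonempty open interval; see the proof of \cite[Theorem II.4.4]{Ku}.

We build a tree of nonempty open convex sets with root $L$. Given a node $t$, choose a countable set $D_t$, coinitial and cofinal in $t$, whose members are limits of $D_t$ from both sides. This is possible because $L$ has no strictly monotone $\omega_1$-sequences. Attach the members of $D_t$ to $t$. The immediate successors of $t$ are the nonempty interiors of the convex components of $t\setminus D_t$. At limit levels take the nonempty interiors of intersections along branches. As no interval is separable, there is a successor between any two members of $D_t$, and the tree is well-pruned. It is Suslin because $L$ is c.c.c.
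\end{proof}

\subsection{Entangled linear orders}
A \emph{type} is a sequence $t\in\{<,>\}^k$. Tuples $a,b$ \emph{realize} it if $a_i\mathrel{t(i)}b_i$ for all $i<k$. A family of increasing $k$-tuples is \emph{separated} if there are points $d_i$ such that $a_i<d_i<a_{i+1}$ for all $i<k-1$ and all $a$ in the family. Weak $k$-entangledness clearly passes to uncountable suborders.

\begin{proposition}[{\cite[Propositions 3.2 and 3.8]{Kr}}]\label{prop:kr}
Every $2$-entangled linear order is c.c.c. A dense c.c.c.\ linear order is $2$-entangled if and only if it is weakly $2$-entangled.
\end{proposition}

Call an ordered Suslin tree $S$ \emph{$n$-mixing} if the following holds for each finite $k\le n$. Whenever $U$ is an uncountable subtree of $S^k$ whose nodes of sufficiently large height have pairwise distinct coordinates, every type is realized by two nodes of $U$ of the same height.

\begin{lemma}\label{lem:mix}
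If $S$ is free, then it is $\omega$-mixing. If $S$ is $n$-mixing, then $L(S)$ is weakly $k$-entangled for all finite $k\le n$.
\end{lemma}
\begin{proof}
If $S$ is free, any $U$ as above includes a cone of $S^k$ by Lemma~\ref{lem:trees}(b), and cones realize all types.

Let $A$ be an uncountable separated family of pairwise disjoint $k$-tuples from $L(S)$. The nodes $a\res\gamma$, where $a\in A$ and all coordinates of $a$ have height at least $\gamma$, form an uncountable subtree $U$. Since the sets $I_t$ are convex, the nodes of $U$ higher than the separating points have distinct coordinates. If two nodes of $U$ realize a type, so do members of $A$ above them.
\end{proof}

\subsection{The Open Graph Axiom}
$\OGA$ asserts that an open graph on a separable metric space is countably chromatic or has an uncountable clique. It suffices to consider subspaces of $2^\omega$. The axiom refutes $\CH$ and the existence of separable $2$-entangled orders \cite[\S8]{To89}; see also \cite{MP}. Write $K(Y)$ for the poset of finite cliques included in $Y$.

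\begin{theorem}[{\cite[Theorem 4.4]{To89}}]\label{thm:tod}
Assume $\CH$. If an open graph on $X\subseteq2^\omega$ is not countably chromatic, then $K(Y)$ is c.c.c.\ for some uncountable $Y\subseteq X$.
\end{theorem}

Some condition of $K(Y)$ then forces the generic clique to be uncountable.

\begin{lemma}\label{lem:clique}
If $K(Y)$ is c.c.c., it remains so in every extension with the same reals.
\end{lemma}
\begin{proof}
Otherwise, by the $\Delta$-system lemma, the extension has an uncountable antichain $A$ of pairwise disjoint cliques of some size $k$. View them as $k$-tuples, and let $Z$ be the set of $k$-element cliques of $Y$ in the closure of $A$. The closure is coded by a real, so $Z\in V$. Disjoint members of $Z$ are incompatible, since otherwise openness would give two compatible members of $A$. So in $V$ a maximal disjoint subfamily of $Z$ is countable. Its union is a countable set meeting every member of $A$, which is impossible.
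\end{proof}

\section{Basic trees and good models}\label{sec:good}

Fix an ordered Suslin tree $S$; all models $N$ contain it. For $x\in S^k$ and a set or sequence $b$ of coordinates, $x|b$ is the corresponding subtuple. Given a partition of the coordinates into nonempty \emph{blocks} $b_j$, and subtrees $U_j$ of $S^{b_j}$, the \emph{product} of the $U_j$ is $\{x:x|b_j\in U_j\text{ for all }j\}$.

\begin{definition}
A Suslin subtree of some $S^k$ is \emph{basic} if it includes no product of two uncountable subtrees. A \emph{box} is a product of one or more basic trees.
\end{definition}

The tree $S$ is basic, as is every nonempty well-pruned subtree of a basic tree. Cones of boxes are boxes. If the projection of a box to a set $b$ of coordinates is included in a basic tree, then $b$ lies within one block. In particular,
\begin{equation}\label{eq:blocks}
\text{if $P'\subseteq P$ are boxes, the blocks of $P'$ are unions of blocks of $P$.}
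\end{equation}

By a \emph{partition} of $S_\delta$ we mean an equivalence relation with infinitely many classes such that every node of height less than $\delta$ has an extension in every class. A node of $S^k_\delta$ is \emph{pure} if its coordinates lie in a single class.

\begin{definition}
Let $E$ be a partition of $S_\delta$. The pair $(N,E)$ is \emph{good} if $S$ is Suslin and the following holds. Whenever $z\in S^k_\delta$ adheres to a subtree $U\in N$, there is a box $P\in N$ with $P\subseteq U$ such that, for each block $b$, the node $z|b$ is pure and $N$-generic for the corresponding factor.

If in addition $E'$ is a partition whose classes are unions of infinitely many $E$-classes, then $(N,E,E')$ is a \emph{good triple}.
\end{definition}

If $S$ is free, then every pair $(N,E)$ is good. Indeed, take as blocks the sets of equal coordinates of $z$. The distinct coordinates of $z$ form a generic node of a Suslin product of cones, so $U$ includes a product of diagonal copies of cones around $z$.

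\begin{lemma}\label{lem:pure}
Let $E$ be a partition of $S_\delta$, and let $W\in N$ be a Suslin subtree of $S^k$ such that all nodes of $W_\delta$ are pure. Then $W$ is basic, and every node of $W\cap N$ has extensions in $W_\delta$ in every class.
\end{lemma}
\begin{proof}
Let $U\in N$ be an uncountable subtree of a power of $S$. The first coordinates of its nodes cover a cone of $S$, so $U_\delta$ has nodes with first coordinate in any prescribed class. Applied to the cones of $W$, this gives the second assertion. If $W$ included a product of two uncountable subtrees, we could take them in $N$ and obtain a node of $W_\delta$ that is not pure.
\end{proof}

\begin{lemma}\label{lem:good}
Let $(N,E)$ be good and $z\in S^k_\delta$.
\begin{enumerate}[\rm(a)]
\item If $z$ adheres to a basic tree $W\in N$, then $z$ is pure and $N$-generic for $W$.
\item If $z$ adheres to a box $P\in N$ and the blocks of $z$ lie in distinct classes, then $z$ is $N$-generic for $P$.
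\item The node $z$ is $N$-generic for some box in $N$.
\item Forcing with a box in $N$ adds no $\omega$-sequences of ground model elements.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply goodness to $W$. The resulting box has one factor, and Lemma~\ref{lem:trees}(c) applies.

Suppose that $z$ adheres to a box $P\in N$ and to a subtree $U\in N$. Take $P'\subseteq P\cap U$ by goodness. If $P'$ has the same blocks as $P$, then by (a) it includes a cone of $P$ around $z$. By \eqref{eq:blocks}, this is the case under the hypothesis of (b). It is also the case if $P$ has the least number of blocks among the boxes in $N$ to which $z$ adheres. This proves (b) and (c).

By Lemma~\ref{lem:pure} and (b), every node of $P\cap N$ has an extension in $P_\delta$ that lies in all dense open sets from $N$. Now (d) follows by elementarity.
\end{proof}

The next lemma will serve both at c.c.c.\ stages and at limit stages.

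\begin{lemma}\label{lem:transfer}
Let $V_0\subseteq V_1\subseteq\dots\subseteq V'$ be generic extensions, and let $N_0\subseteq N_1\subseteq\dots\subseteq N'$ be countable elementary submodels of their respective $H(\theta)$, all with the same $\delta$. Suppose that $(N_j,E_j)$ is good in $V_j$, that $E'$ is a partition including every $E_j$, and that basic trees in $N_j$ are basic in $V_l$ for $l\ge j$. Assume also:
\begin{itemize}
\item[$(*)$] if $z\in S^k_\delta$ adheres to a subtree $U\in N'$, then it adheres to a subtree of $U$ that belongs to some $N_j$.
\end{itemize}
Then in $V'$ the pair $(N',E')$ is good and the basic trees of each $N_j$ are basic. If $S$ is $n$-mixing in every $V_j$, it is $n$-mixing in $V'$.
\end{lemma}
\begin{proof}
Let $z$ adhere to a basic tree $W\in N_j$. By $(*)$ and Lemma~\ref{lem:good}(a), applied in the models $N_l$ for $l\ge j$, the node $z$ is $N'$-generic for $W$. Hence $W$ has no uncountable antichain in $V'$. Taking $W=S$, we see that $S$ is Suslin in $V'$. So every such $W$ is Suslin, and it is basic by Lemma~\ref{lem:pure}. Goodness now follows from $(*)$.

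A counterexample $U$ to $n$-mixing could be taken in $N'$. Applying $(*)$ to a node of $U_\delta$ would give a counterexample in some $N_j$.
\end{proof}

\section{Harmless forcings and the Open Graph Axiom}\label{sec:ccc}

\begin{definition}
A c.c.c.\ poset is \emph{harmless} if every box that adds no reals forces it to be c.c.c.
\end{definition}

We use two examples, each restricted below a condition forcing its generic object to be uncountable. The first is the poset $K(Y)$ of Theorem~\ref{thm:tod}, which is harmless by Lemma~\ref{lem:clique}. The second is the poset $A(T)$ of finite antichains of a Suslin tree $T$, in the case where no box forces that $T$ has a cofinal branch. Then $T$ stays Aronszajn after forcing with any box that adds no reals. The poset of finite antichains of an Aronszajn tree is c.c.c.\ \cite{BMR}, so $A(T)$ is harmless.

\begin{theorem}\label{thm:ccc}
Let $(N,E,E')$ be a good triple, let $\Q\in N$ be harmless, and let $G\subseteq\Q$ be generic. In $V[G]$, the pair $(N[G],E')$ is good and the basic trees in $N$ are basic. If $S$ is $n$-mixing, it remains so.
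\end{theorem}
\begin{proof}
It suffices to verify $(*)$, with $N_j=N$ for all $j$. Let $\dot U\in N$ name a subtree, and let $p\in G$ force that $z$ adheres to $\dot U$. Take a box $P\in N$ for which $z$ is $N$-generic. Let $\dot B$ be a $P$-name for the open set
\[
\{r\in\Q: r\forces_\Q t\notin\dot U\text{ for some $t$ on the generic branch of $P$}\}.
\]
By harmlessness and Lemma~\ref{lem:good}(d), there are $s\sqsubset z$ and a countable $B_0\in N$ such that $s$ forces $B_0$ to be a maximal antichain of $\dot B$.

Let $r\in B_0$. The set of $t\in P$ with $r\forces t\notin\dot U$ belongs to $N$ and is dense above $s$. It therefore contains a strict predecessor of $z$, and so $r$ is incompatible with $p$.

If some $r\le p$ forced $t\notin\dot U$ for a node $t\sqsupseteq s$ of $P$, then $t$ would force $r\in\dot B$. This would make $r$ compatible with a member of $B_0$. Hence $p\forces P[s]\subseteq\dot U$.
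\end{proof}

\section{Forcing a family that omits a type}\label{sec:omit}

In this section we assume $\CH$, and we fix $1\le n<\omega$ and ordered Suslin trees $T^0,\dots,T^n$. Put $\vec T=T^0\otimes\dots\otimes T^n$.

\subsection{The poset}
Let $a,b$ be $(n+1)$-tuples whose $i$-th entries are nodes or points of $T^i$. They \emph{cross} if $a_i$ and $b_i$ are incomparable in the tree for every $i$, and there are $i,j$ with $a_i<b_i$ and $a_j>b_j$.

A \emph{coloring} of a limit level $\gamma$ is a map $c$ from the disjoint union of the sets $T^i_\gamma$ to $\omega\times\omega$ such that every lower node has extensions of all colors. A finite set $e\subseteq\vec T_\gamma$ is \emph{acyclic} for $c$ if:
\begin{itemize}
\item distinct members of $e$ differ in every coordinate;
\item for $u\in e$, the colors $c(u_0),\dots,c(u_n)$ are distinct and have the same first entry;
\item the bipartite graph joining each $u\in e$ to its $n+1$ colors is a forest.
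\end{itemize}
Enumerate all colorings of all limit levels as $\langle c_\xi:\xi<\omega_1\rangle$.

\begin{definition}
The poset $\Q=\Q(T^0,\dots,T^n)$ consists of the triples $p=(A_p,F_p,\xi_p)$ with the following properties, ordered by reverse inclusion.
\begin{enumerate}[(1)]
\item $A_p\subseteq\prod_iL(T^i)$ is a finite set of pairwise crossing tuples. Within each tuple all coordinates have the same height.
\item $F_p$ is a finite set of countable limit ordinals and $\xi_p:F_p\to\omega_1$. For $\gamma\in F_p$, $c_{\xi_p(\gamma)}$ is a coloring of level $\gamma$, and $\xi_p(\gamma)$ is less than every member of $F_p$ above $\gamma$.
\item For $\gamma\in F_p$, the set $e_p(\gamma)=\{a\res\gamma:a\in A_p\text{ has height}\ge\gamma\}$ is acyclic for $c_{\xi_p(\gamma)}$.
\end{enumerate}
\end{definition}

The poset has size $\omega_1$. We say that $p$ is \emph{bounded by} $\eta$ if the heights of its tuples, the members of $F_p$ and the values of $\xi_p$ are less than $\eta$. If such an $\eta$ is a limit, it can be added to $F_p$ with any coloring.

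\begin{lemma}\label{lem:extend}
Let $p$ be bounded by a limit ordinal $\eta$, and let $v\in T^i_\eta$. There is $u\in\vec T_\eta$ with $u_i=v$ such that adding to $A_p$ any tuple of points attached to $u_0,\dots,u_n$ gives a condition.
\end{lemma}
\begin{proof}
Let $\gamma\in F_p$ be largest such that $v\res\gamma=w_i$ for some $w\in e_p(\gamma)$. If there is none, let $\gamma=0$ and let $w$ be the root. Let $\gamma'$ be the next member of $F_p\cup\{\eta\}$. Let $B$ be the set of members of $A_p$ above $w$, with each $a$ of height at least $\gamma'$ replaced by $a\res\gamma'$. The members of $B$ cross each other, and their $i$-th coordinates are incomparable with $v'=v\res\gamma'$.

If $B$ is empty, then so is $A_p$, and we put $s_j=w_j$ for $j\ne i$. Otherwise choose $b\in B$ with $b_i$ adjacent to $v'$ among the $i$-th coordinates of $B$. By symmetry assume $b_i<v'$. For $j\ne i$, choose a node $s_j\sqsupseteq w_j$ of height less than $\gamma'$ such that $s_j<b_j$, and $a_j<s_j$ whenever $a\in B$ and $a_j<b_j$. This is possible because $T^j$ is normal and successors are densely ordered.

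Consider any tuple lying above $v'$ in coordinate $i$ and above $s_j$ in each other coordinate $j$. It crosses $b$, and it compares with the other members of $B$ as $b$ does. So it crosses all members of $A_p$ above $w$. The remaining members of $A_p$ have their $j$-th coordinates outside $I_{w_j}$ for every $j$. The tuple compares with them as the members above $w$ do, so it crosses them too.

Finally, extend the $s_j$ through the levels of $F_p\setminus\gamma'$ in increasing order, and then to level $\eta$. At each of those levels of $F_p$, give them distinct colors not used there by $p$, different from the color of the restriction of $v$ but with the same first entry. This preserves acyclicity.
\end{proof}

For a generic $G$, let $A_G$, $F_G$ and $e_G(\gamma)$ be the unions of the corresponding sets. We call the members of $e_G(\gamma)$ \emph{edges}. The set $F_G$ meets every ground model club cofinally, and edges restrict to edges at lower levels of $F_G$. By Lemma~\ref{lem:extend}, the heights in $A_G$ are cofinal in $\omega_1^V$, and
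\begin{equation}\label{eq:total}
\text{for $\gamma\in F_G$, each $v\in T^i_\gamma$ is the $i$-th coordinate of exactly one edge.}
\end{equation}

\subsection{Controlled trees}

\begin{definition}
An ordered Suslin tree $T$ is \emph{controlled} if there are a basic tree $W$, a club $C$ and a surjection $\rho:W\res C\to T\res C$ preserving heights and order.
\end{definition}

\begin{lemma}\label{lem:control}
The tree $S$ is controlled. If $T$ is controlled, so is every $T^{(t)}$. If a basic tree forces that an ordered Suslin tree $T$ has a cofinal branch, then some $T^{(t)}$ is controlled.
\end{lemma}
\begin{proof}
The identity controls $S$. For the second assertion, shrink $C$ and replace $W$ by the downward closure of the preimage of $T^{(t)}$. For the third, let $\dot b$ name the branch. As $W$ is Suslin, there is a club $C$ of limit ordinals such that for $\gamma\in C$ every $x\in W_\gamma$ decides $\dot b$ below $\gamma$. By normality, $x$ decides $\dot b(\gamma)$; call the value $\rho(x)$. The range of $\rho$ includes some $T[t]\res C$ by Lemma~\ref{lem:trees}(b), and we restrict as before.
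\end{proof}

Assume now that each $T^i$ is controlled by $\rho_i:W^i\res C\to T^i\res C$, where $C$ is a club of limit ordinals. Fix a good triple $(N,E,E')$ with all these objects in $N$. Our goal is the following theorem. It gives generic conditions only for such $N$; we do not claim that $\Q$ is proper.

\begin{theorem}\label{thm:omit}
Every $p\in\Q\cap N$ has an $N$-generic extension forcing that $(N[\dot G],E')$ is good, that the basic trees in $N$ remain basic, and that $S$ remains $n$-mixing if it is $n$-mixing in $V$.
\end{theorem}

Suppose that $x,y\in W^i_\delta$ lie in distinct $E$-classes. Then $(x,y)$ is $N$-generic for $W^i\otimes W^i$ by Lemma~\ref{lem:good}(b). The $\rho_i$-image of every cone contains two nodes of the same height, so $\rho_i(x)\ne\rho_i(y)$ by genericity. Name the $E$-classes by the members of $\omega\times\omega$, so that the first entry names the $E'$-class. We can thus define $c(\rho_i(x))$ to be the name of the class of $x$. By Lemma~\ref{lem:pure}, $c$ is a coloring of level $\delta$.

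Call $q$ \emph{marked} if $\delta\in F_q$ and $q$ uses the coloring $c$ at $\delta$. The conditions in $N$ are exactly those bounded by $\delta$, and each has a marked extension. For marked $q$, let $q_N\in N$ be obtained by dropping the tuples of height at least $\delta$ and the members of $F_q\setminus\delta$.

A marked condition $q$ forces that $C\cap F_G$ is cofinal in $\delta$. Indeed, take $\gamma\in C\cap\delta$ bounding $q_N$ and so large that distinct members of $e_q(\delta)$ differ in every coordinate at level $\gamma$. Some coloring makes their restrictions to $\gamma$ acyclic. By elementarity one such coloring has an index below $\delta$, so $\gamma$ can be added to $F_q$.

\subsection{Diagrams}
The new basic trees will be obtained by gluing old ones along edges.

\begin{definition}
A \emph{diagram} $(P,H)$ consists of a box $P$ and a finite set $H$ of \emph{links}. A link $h$ is given by sequences of coordinates $h_0,\dots,h_n$, lying in $n+1$ distinct blocks, such that the projection of $P$ to $h_i$ is included in $W^i$. Whenever it is defined, put
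\[
x(h)=\bigl(\rho_0(x|h_0),\dots,\rho_n(x|h_n)\bigr).
\]
We require that the graph joining each link to its $n+1$ blocks is a forest. We also require that the tuples $x(h)$, for $h\in H$, are distinct for all $x\in P\res C$ of sufficiently large height. The diagram is \emph{connected} if its graph is.

Given a generic $G$, a node $x$ is \emph{linked} if its height is in $C\cap F_G$ and every $x(h)$ is defined and is an edge. Let $Y(P,H)$ be the set of nodes of $P$ that have linked extensions in $P$ of arbitrarily large height below $\omega_1^V$.
\end{definition}

Restrictions of linked nodes to levels in $C\cap F_G$ are linked. Hence $Y(P,H)$ is the product of the trees $Y(P_j,H_j)$ over the connected components of the diagram. Below, $\pi$ is the projection to the first $k$ coordinates.

\begin{lemma}\label{lem:capture}
Let $q$ be marked and $z\in S^k_\delta$. Let $R\in N$ be a subset of $\Q\times S^k$ that is closed under strengthening the first entry. Suppose that no $(r,s)\in R\cap N$ has $r$ compatible with $q$ and $s\sqsubset z$. Then there are a diagram $(P,H)\in N$ and a node $z^*$ with $\pi(z^*)=z$ such that:
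\begin{enumerate}[\rm(a)]
\item $z^*$ is $N$-generic for $P$, and $h\mapsto z^*(h)$ is a bijection from $H$ to $e_q(\delta)$;
\item $q_N$ forces that $s\notin\pi[Y(P,H)]$ whenever $(r,s)\in R$ and $r\in\dot G$.
\end{enumerate}
If some distinct members of $e_q(\delta)$ already have the form $z(h)$, these $h$ may be included in $H$.
\end{lemma}
\begin{proof}
For each remaining $u\in e_q(\delta)$ and each $i$, append to $z$ a $\rho_i$-preimage of $u_i$. This defines $z^*$ and $H$.

Let $r$ be bounded by $\gamma$. Say that $r$ \emph{fits} $e\subseteq\vec T_\gamma$ if each member of $e$ crosses each member of $A_r$, and for each $\gamma'\in F_r$ the set $e_r(\gamma')\cup\{u\res\gamma':u\in e\}$ is acyclic for the coloring of $r$. This property is unaffected by restricting $e$ to any level that bounds $r$. If $r\le q_N$ is in $N$ and fits $e_q(\delta)$, then the union of $r$ and $q$ is a condition.

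Consider the nodes $x$ of height $\gamma\in C$ for which all $x(h)$ are defined and there is no $(r,s)\in R$ such that
\[
r\le q_N,\quad r\text{ is bounded by }\gamma,\quad s\sqsubset\pi(x),\quad r\text{ fits }\{x(h):h\in H\}.
\]
This set belongs to $N$, contains $z^*$ and is closed under restriction to levels in $C$. Let $U$ be its downward closure. By Lemma~\ref{lem:good}(c), $z^*$ is $N$-generic for a box $P\in N$. Passing to a cone, we may assume that $P\subseteq U$ and that the tuples $x(h)$ are eventually distinct on $P$.

The projection of $P$ to $h_i$ is included in $W^i$, so $h_i$ lies in one block. The node $z^*$ is pure on that block, and its class there is the color of $z^*(h)_i$. So the blocks of a link are distinct. Moreover, sending blocks to their classes maps the graph of $(P,H)$ into the forest of $e_q(\delta)$, injectively on incidences. A cycle would give a closed walk in that forest using no incidence twice. Hence $(P,H)$ is a diagram, and (a) holds.

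For (b), let $q_N,r\in G$, $(r,s)\in R$ and $s\in\pi[Y(P,H)]$. We may assume $r\le q_N$. Take a linked $x\in P$ with $s\sqsubset\pi(x)$ whose height bounds $r$. Some condition in $G$ extends $r$ and has all the $x(h)$ among its edges, so $r$ fits them. This contradicts $x\in U$.
\end{proof}

The conclusions persist when $P$ is replaced by a cone around $z^*$. Our main use of the lemma is this. Suppose that $\dot U\in N$ names a subtree and $q$ forces that $z$ adheres to it. Taking $R=\{(r,s):r\forces s\notin\dot U\}$, we obtain
\begin{equation}\label{eq:capture}
q_N\forces\pi[Y(P,H)]\subseteq\dot U.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $G$ contain a marked condition, let $(P,H)\in N$ be a diagram, and let $x$ be a linked node of height $\delta$ adhering to $P$. Let $(P_0,H_0)$ be a connected diagram formed by some of the factors and links of $(P,H)$. There is $\beta<\delta$ such that every node of $P_0$ that is linked for $H_0$ and lies above the projection of $x\res\beta$ is the projection of a linked node of $P$.
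\end{lemma}
\begin{proof}
We use induction on the number of blocks outside $P_0$. Such a block can be dropped if it meets no link. Otherwise, since the graph is a forest, there is $h\in H\setminus H_0$ and an $i\le n$ such that the blocks containing $h_j$, for $j\ne i$, are outside $P_0$ and meet no other link. Remove $h$ and these $n$ blocks.

For $j\ne i$, consider the nodes $\rho_j(w|h_j)$, with $w$ in the removed factor containing $h_j$. They generate a subtree of $T^j$ which is in $N$ and to which $x(h)_j$ adheres. As $T^j$ is Suslin, there is $\beta\in C\cap F_G\cap\delta$ such that, for all $j\neq i$, this subtree includes $T^j[x(h)_j\res\beta]$.

Let $y$ be a linked node of the smaller diagram above the projection of $x\res\beta$. By \eqref{eq:total} there is an edge $u$ with $u_i=\rho_i(y|h_i)$, and $u\res\beta=x(h)\res\beta$. So each $u_j$ with $j\ne i$ is the image of a node of the corresponding removed factor. Thus $y$ is the projection of a linked node of $P$. Now apply the induction hypothesis to the cone of the smaller diagram at the projection of $x\res\beta$.
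\end{proof}

\subsection{Proof of Theorem~\ref{thm:omit}}
We show that every marked condition has the required properties.

\begin{lemma}
Marked conditions are $N$-generic.
\end{lemma}
\begin{proof}
Extensions of marked conditions are marked. So suppose that $q$ is marked and incompatible with all of $D\cap N$, where $D\in N$ is dense open. Apply Lemma~\ref{lem:capture} to any $z\in S_\delta$ and $R=D\times\{\text{root}\}$. Let $G\ni q$ be generic. Then $z^*$ is linked. Lemma~\ref{lem:lift}, with $P_0$ a single factor and $H_0=\emptyset$, gives linked nodes of $P$ of arbitrarily large height. So $Y(P,H)$ contains the root. Since $G$ meets $D$, this contradicts Lemma~\ref{lem:capture}(b).
\end{proof}

Fix a generic $G$ containing a marked condition. Then $\omega_1$ is preserved, so each $Y(P,H)$ is well-pruned. If $(P,H)\in N$ and a linked node of height $\delta$ adheres to $P$, then it adheres to $Y(P,H)$. This follows by elementarity of $N[G]$, since $C\cap F_G$ is cofinal in $\delta$.

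\begin{lemma}\label{lem:generic}
Let $(P,H)\in N$ be a connected diagram, and let $x$ be a linked node of height $\delta$ adhering to $P$. Then $x$ is pure for $E'$ and $N[G]$-generic for $Y(P,H)$.
\end{lemma}
\begin{proof}
Each block of $x$ is pure for $E$, and the blocks of a link lie in one $E'$-class. So $x$ is pure for $E'$.

Let $x$ adhere to a subtree $U\in N[G]$. Take a marked $q\in G$ forcing this for a name in $N$, with all $x(h)$ in $e_q(\delta)$. By Lemma~\ref{lem:capture} and \eqref{eq:capture}, we obtain $x^*$ and $(P',H')$ with $H\subseteq H'$ and $\pi[Y(P',H')]\subseteq U$. Passing to a cone, we may assume $\pi[P']\subseteq P$.

Each block of $P$ then lies within a block of $P'$. Distinct blocks of $P$ lie in distinct blocks of $P'$, since otherwise the path joining them would give a cycle in the graph of $(P',H')$. Let $P_0$ be the product of the corresponding factors of $P'$. Apply Lemma~\ref{lem:lift} to $x^*$ and $(P_0,H)$ to obtain $\beta$.

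By Lemma~\ref{lem:good}(a), the cone of each factor of $P_0$ given by $x^*\res\beta$ projects onto a set including a cone around $x$ of the matching factor of $P$. Hence there is $\beta'<\delta$ such that every linked node of $P$ above $x\res\beta'$ is the projection of a linked node of $P'$. As levels are countable,
\[
Y(P,H)[x\res\beta']\subseteq\pi[Y(P',H')]\subseteq U.\qedhere
\]
\end{proof}

The nodes of $Y(P,H)_\delta$ are linked. So for connected $(P,H)\in N$, the tree $Y(P,H)$ has no uncountable antichain. Since $Y(W,\emptyset)=W$ for basic $W$, this applies to the basic trees in $N$, and in particular $S$ remains Suslin. By Lemma~\ref{lem:pure} in $V[G]$, every nonempty $Y(P,H)$ with $(P,H)\in N$ connected is basic. So are its projections to nonempty sets of coordinates, which are again Suslin with pure nodes at level $\delta$.

To see that $(N[G],E')$ is good, let $z$ adhere to a subtree $U\in N[G]$. Take $z^*$ and $(P,H)$ as in \eqref{eq:capture}, for a suitable $q\in G$. The tree $\pi[Y(P,H)]\subseteq U$ is the product of the projections of the trees $Y(P_j,H_j)$, over the components meeting the first $k$ coordinates. Hence it is a box. On each of its blocks, $z$ is pure and generic by Lemmas~\ref{lem:generic} and~\ref{lem:trees}(c).

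The next lemma completes the proof of Theorem~\ref{thm:omit}. The point is that $n$ coordinates cannot occupy all $n+1$ sides of a link.

\begin{lemma}
If $S$ is $n$-mixing in $V$, then it is $n$-mixing in $V[G]$.
\end{lemma}
\begin{proof}
Otherwise there is a counterexample $U\subseteq S^k$ in $N[G]$, with $k\le n$, that omits a type $t$. Let $\dot U\in N$ name it, and let $z\in U_\delta$. Choose a marked $q\in G$ forcing $z\in\dot U$ such that $q_N$ forces that $\dot U$ omits $t$. Take $z^*$ and $(P,H)$ as in \eqref{eq:capture}. Choose $\beta\in C\cap\delta$ bounding $q_N$ such that $z\res\beta$ has distinct coordinates and the tuples $z^*(h)\res\beta$ cross each other. Replace $P$ by $P[z^*\res\beta]$.

Call the first $k$ coordinates \emph{original}. Root each component of the diagram at a block, choosing one with an original coordinate if possible. Each link then has one parent block and $n$ child blocks, and each block other than a root is a child of exactly one link. At most $k-1<n$ original coordinates of a component lie outside its root. So every link has a child with no original coordinate. Choose one such child for each link and call it \emph{spare}.

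Working in $V$, we choose $x,y\in P_\delta$ block by block, moving away from the roots. For each factor we first pick two nodes in $N$. Then, by Lemma~\ref{lem:pure}, we extend them to level $\delta$ in two $E$-classes not used so far, all within one fixed $E'$-class. The two nodes in $N$ are picked as follows.
\begin{itemize}
\item If the block has original coordinates, we make these realize the corresponding part of $t$. This is possible by $n$-mixing, applied to the projection of the factor.
\item Suppose the block is the spare child of $h$ and contains $h_j$, while the parent contains $h_i$. The nodes $x(h)_i$ and $y(h)_i$ are already chosen, and they are distinct because their colors differ. We make $x(h)_j$ and $y(h)_j$ compare in the opposite way. This is possible because the image of the factor in $T^j$ contains two nodes of the same height.
\item Otherwise the choice is arbitrary.
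\end{itemize}

Now $\pi(x)$ and $\pi(y)$ realize $t$. The tuples $x(h)$ and $y(h)$ cross, by the second clause and because their colors differ in every coordinate. Tuples coming from different links cross by the choice of $\beta$. The set $e=\{x(h),y(h):h\in H\}$ is acyclic for $c$, since its graph consists of two disjoint copies of a forest. Finally, up to level $\beta$ its members agree with those of $e_q(\delta)$.

So there is a marked $q'\le q_N$ with $e_{q'}(\delta)=e$. It forces $x$ and $y$ to be linked, and hence to adhere to $Y(P,H)$. By \eqref{eq:capture}, it forces that sufficiently high restrictions of $\pi(x)$ and $\pi(y)$ realize $t$ in $\dot U$. This contradicts the choice of $q_N$.
\end{proof}

\subsection{Merging factors}
The same poset has a second use. It brings a tree that acquires a branch from a box closer to being controlled.

\begin{lemma}\label{lem:merge}
Assume that every set in $H(\theta)$ belongs to the model of some good triple. Suppose that a box $P$ with $m\ge2$ factors forces that a Suslin tree $T$ has a cofinal branch. Then there are controlled trees $T^0,\dots,T^n$ such that, after forcing with $\Q(T^0,\dots,T^n)$, some box with fewer than $m$ factors forces that $T$ has a cofinal branch.
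\end{lemma}
\begin{proof}
Let $\dot b$ name the branch, and let $W_0,\dots,W_{m-1}$ be the factors. For $i<2$, the first coordinates of $W_i$ cover a cone $S[s_i]$. Put $T^i=S^{(s_i)}$ for $i<2$ and $T^i=S$ for $i\ge2$, controlled by identity maps. Given a condition, take a good triple whose model contains it and all these objects. Let $G$ contain a marked extension of the condition.

Pick $u\in e_G(\delta)$. Choose $x\in P_\delta$ whose first two blocks have first coordinates $u_0$ and $u_1$. These two blocks lie in distinct $E$-classes, and we place the remaining blocks in further distinct classes. Then $x$ is $N$-generic for $P$. So for each $\gamma<\delta$ some strict predecessor of $x$ lies in the set $D_\gamma$ of nodes of $P$ deciding $\dot b(\gamma)$.

Let $U\in N[G]$ be the downward closure of the set of nodes of $P\res(C\cap F_G)$ whose two designated coordinates are the first two coordinates of an edge. Then $x\in U$. By Lemma~\ref{lem:good}(c), $x$ is $N[G]$-generic for a box $P'\subseteq U$. By \eqref{eq:total}, one designated coordinate determines the other at levels in $C\cap F_G$, so they lie in the same block of $P'$. By \eqref{eq:blocks}, $P'$ has fewer than $m$ factors.

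Let $O$ be the open set of nodes of $P'$ that, for some $\gamma$, have no extension in $P'\cap D_\gamma$. By elementarity it contains no strict predecessor of $x$. By genericity, some $s\sqsubset x$ has no extension in $O$. Every $D_\gamma$ is then dense in $P'[s]$, so this box forces that $T$ has a cofinal branch.
\end{proof}

\section{Preservation under countable support iterations}\label{sec:iter}

Assume $\mathrm{GCH}$, let $S$ be a free ordered Suslin tree, and fix $1\le n\le\omega$. Let $\langle\P_\beta,\dot\Q_\alpha:\beta\le\omega_2,\ \alpha<\omega_2\rangle$ be a countable support iteration. Suppose that each iterand has as underlying set a subset of $\omega_1^V$ and is forced to be of one of these kinds:
\begin{itemize}
\item trivial or harmless;
\item a copy of $\Q(T^0,\dots,T^n)$ for controlled trees, provided that $n$ is finite and $\CH$ holds at that stage.
\end{itemize}

Let $N$ contain the iteration. Theorem~\ref{thm:omit} makes the partition coarser, so we prepare a whole chain of partitions in advance. Choose a map $f$ from $S_\delta$ to the countable set of finitely supported functions $N\cap(\omega_2+1)\to\omega$, such that every value is attained above every node of height less than $\delta$. For $\alpha\in N\cap(\omega_2+1)$, let
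\[
x\mathrel{E_\alpha}y\iff f(x)\text{ and }f(y)\text{ agree at all ordinals}\ge\alpha.
\]
These partitions increase with $\alpha$, and each $E_{\alpha+1}$-class is a union of infinitely many $E_\alpha$-classes.

For $\beta\in N\cap(\omega_2+1)$, call a generic $G\subseteq\P_\beta$ \emph{correct} if it is $N$-generic and the following hold in $V[G]$: the pair $(N[G],E_\beta)$ is good, $S$ is $n$-mixing, and for every $\alpha\in N\cap\beta$ the basic trees in $N[G_\alpha]$ are basic. Since $S$ is free, the trivial generic for $\P_0$ is correct.

\begin{theorem}\label{thm:iter}
Let $\alpha\le\beta$ be in $N\cap(\omega_2+1)$. Suppose that $q\in\P_\alpha$ forces that $\dot G_\alpha$ is correct, and that $\dot p$ is a member of $\P_\beta\cap N$ with $\dot p\res\alpha\in\dot G_\alpha$. Then there is $q'\in\P_\beta$ with $q'\res\alpha=q$ forcing that $\dot G_\beta$ is correct and contains $\dot p$.
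\end{theorem}
\begin{proof}
We follow the proof of the properness extension lemma \cite[Lemma 2.8]{Ab}, by induction on $\beta$. The case $\alpha=\beta$ is trivial. In the successor case we may assume $\beta=\alpha+1$. Then $(N[G_\alpha],E_\alpha,E_{\alpha+1})$ is a good triple, and Theorem~\ref{thm:ccc} or Theorem~\ref{thm:omit} supplies $q'(\alpha)$.

Let $\beta$ be a limit, and let $\alpha=\alpha_0<\alpha_1<\cdots$ be members of $N$ cofinal in $N\cap\beta$. List the dense open subsets of $\P_\beta$ in $N$ as $D_j$. List as $(\dot U_j,z_j)$ all pairs in which $\dot U_j\in N$ is a $\P_\beta$-name for a subtree of some $S^k$ and $z_j\in S^k_\delta$.

We construct conditions $q_j\in\P_{\alpha_j}$ forcing correctness, with $q_0=q$ and $q_{j+1}\res\alpha_j=q_j$. Along with them we construct $\P_{\alpha_j}$-names $\dot p_j$ for a decreasing sequence in $\P_\beta\cap N$, with $\dot p_0=\dot p$ and $q_j\forces\dot p_j\res\alpha_j\in\dot G_{\alpha_j}$.

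Given $q_j$ and $\dot p_j$, work in $V[G_{\alpha_j}]$ with $q_j\in G_{\alpha_j}$. Let
\[
U_j'=\{s:\text{no }r\le p_j\text{ with }r\res\alpha_j\in G_{\alpha_j}\text{ forces }s\notin\dot U_j\}.
\]
This is a subtree in $N[G_{\alpha_j}]$. If $z_j$ does not adhere to it, use elementarity to extend $p_j$ within $N$ so as to force a strict predecessor of $z_j$ out of $\dot U_j$. In either case, extend further into $D_j\cap N$. Both extensions can be chosen with restriction to $\alpha_j$ in $G_{\alpha_j}$. This defines $\dot p_{j+1}$. The induction hypothesis, applied to $\dot p_{j+1}\res\alpha_{j+1}$, gives $q_{j+1}$.

Let $q'$ be the union of the $q_j$, extended trivially, and let $G\ni q'$ be generic. The support of each $p_j$ is included in $N\cap\beta$, so $p_j\in G$. Hence $G$ is $N$-generic and $U_j'\subseteq\dot U_j[G]$. If $z_j$ adheres to $\dot U_j[G]$, then by construction it adheres to $U'_j$. Thus $(*)$ holds for the models $N[G_{\alpha_j}]$ and $N[G]$. Lemma~\ref{lem:transfer} shows that $G$ is correct.
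\end{proof}

Any given condition and name can be put into $N$. Taking $\alpha=0$, we obtain the following.

\begin{corollary}\label{cor:iter}
Each $\P_\beta$ is proper. It forces that $S$ is Suslin and $n$-mixing, and that basic trees from earlier stages remain basic. If $\beta<\omega_2$, it also forces that every set in $H(\theta)$ belongs to the model of a good triple.
\end{corollary}

The usual chain condition theorem is stated for proper iterands. Its proof by isomorphic models (see \cite[\S2]{Ab}) needs only that $\P_\beta$ is proper, as we now check.

\begin{lemma}\label{lem:cc}
Each $\P_\beta$ is $\omega_2$-c.c. If $\beta<\omega_2$, it forces $\CH$.
\end{lemma}
\begin{proof}
Use models with a predicate for a well-order of $H(\theta)$ and constants for the iteration and $\beta$. Let $\sigma:N\to N'$ be an isomorphism between two of them. They have the same countable ordinals, so $N\cap\xi=N'\cap\xi$ for all $\xi\in N\cap N'\cap\omega_2$. Thus $J=N\cap N'\cap\beta$ is an initial segment of both $N\cap\beta$ and $N'\cap\beta$, and $\sigma$ fixes it pointwise. Put $\mu=\sup\{\xi+1:\xi\in J\}$.

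We claim that if $G$ is $N$-generic, then $\sigma(r)\res\mu\in G_\mu$ for all $r\in G\cap N$. It suffices to show, by induction on $\xi\in J$, that the value of $\sigma(r)(\xi)$ lies in the generic filter for $\Q_\xi$. Choose $r_1\in G_\xi\cap N$ deciding $r(\xi)$ to be some $\nu<\delta$. The support of $\sigma(r_1)$ is included in $J\cap\xi$, so $\sigma(r_1)\in G_\xi$ by induction. It forces $\sigma(r)(\xi)=\nu$, which proves the claim.

Among $\omega_2$ conditions, $\CH$ gives distinct $p,p'$ and models as above with $p\in N$ and $\sigma(p)=p'$. Take an $N$-generic $G\ni p$. By the claim, $p\res\mu$ and $p'\res\mu$ are compatible. Above $\mu$ the supports are disjoint, so $p$ and $p'$ are compatible.

If $\beta<\omega_2$, then $N\cap\beta=N'\cap\beta$, and the claim gives $\sigma[G\cap N]\subseteq G$. Suppose that $p$ forces $\omega_2$ names to denote distinct reals. We can find $\sigma$ fixing $p$ and sending one of these names to another. An $N$-generic $G\ni p$ then gives the two names the same value, a contradiction.
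\end{proof}

\section{Consistency results}\label{sec:model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work in $\mathrm L$. Fix a free ordered Suslin tree $S$ and a diamond sequence on $\{\alpha<\omega_2:\operatorname{cf}(\alpha)=\omega_1\}$. We define an iteration as in Section~\ref{sec:iter}. By Lemma~\ref{lem:cc}, $\CH$ holds at intermediate stages, and we can arrange the usual bookkeeping of nice names for subsets of $\omega_1$.

At a stage of cofinality $\omega_1$, suppose that the diamond sequence guesses a name for an open graph on a subset of $2^\omega$ which is not countably chromatic. Then we add an uncountable clique with $K(Y)$.

If $n$ is finite, we use the other stages to attend cofinally often to each of the following tasks.
\begin{enumerate}[(i)]
\item Let $T$ be a Suslin tree. If no box forces that $T$ has a cofinal branch, add an uncountable antichain with $A(T)$. Otherwise let $m$ be the least number of factors of such a box. If $m\ge2$, force with the poset of Lemma~\ref{lem:merge}, whose hypothesis holds by Corollary~\ref{cor:iter}.
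\item Let $T^0,\dots,T^n$ be ordered Suslin trees. If all are controlled, force with $\Q(T^0,\dots,T^n)$.
\end{enumerate}
In all other cases the iterand is trivial. Let $G\subseteq\P_{\omega_2}$ be generic. Cardinals are preserved, and $\mathfrak c\le\omega_2$ in $V[G]$.

\emph{The Open Graph Axiom holds.} This is the standard reflection argument \cite{Ve}. Consider an open graph on $X\subseteq2^\omega$ in $V[G]$ that is not countably chromatic. If $\alpha$ has cofinality $\omega_1$, then every real of $V[G_\alpha]$ appears at an earlier stage, because $\P_\alpha$ is proper. Countable chromaticity is witnessed by a sequence of closed sets, hence by a real. So for all $\alpha$ of cofinality $\omega_1$ in some club, $X\cap V[G_\alpha]$ belongs to $V[G_\alpha]$ and is not countably chromatic there. At one such stage the graph is guessed, and an uncountable clique is added. It follows also that $\mathfrak c=\omega_2$.

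\emph{Statement {\rm(1)} holds.} By Corollary~\ref{cor:iter}, $S$ is Suslin and $n$-mixing. By Lemma~\ref{lem:mix}, $L(S)$ is as required.

\emph{Statement {\rm(2)} holds.} Let $n$ be finite. By Lemma~\ref{lem:line}, it suffices to consider a line $L(T)$ in $V[G]$. The ordered tree $T$ belongs to an intermediate model and is Suslin in all later ones. So when task (i) is applied to $T$, its first case never occurs.

A box that forces a cofinal branch through $T$ remains a box at later stages, by Corollary~\ref{cor:iter}. It also continues to force such a branch, since the sets of nodes deciding the values of the branch remain dense. Hence the number $m$ never increases, and it decreases whenever $T$ is attended to with $m\ge2$. Eventually $m=1$. By Lemma~\ref{lem:control}, some $T^{(t)}$ is controlled from then on.

Choose immediate successors $t_0<\dots<t_n$ of $t$. The trees $T^{(t_i)}$ are controlled, so at a later stage we force with $\Q(T^{(t_0)},\dots,T^{(t_n)})$. This adds an uncountable family of pairwise disjoint increasing $(n+1)$-tuples from $L(T)$, separated by points attached to $t$. Any two of its members cross, so it omits the type $(<,\dots,<)$. Therefore $L(T)$ is not weakly $(n+1)$-entangled.
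\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $n\ge2$, the line in (1) is $2$-entangled by Proposition~\ref{prop:kr}. Now take $n=1$. By the same proposition, a $2$-entangled order is c.c.c., so it is either separable or a Suslin line. The first possibility is excluded by $\OGA$ and the second by (2).
\end{proof}

\section{Final remarks and open questions}

The case $n=\omega$ uses only the posets $K(Y)$ and does not need Section~\ref{sec:omit}. For finite $n$, the omitted types are added by finite conditions, and the construction adds reals cofinally often. Since $\diamondsuit$ yields a $2$-entangled Suslin line \cite{CLN}, it is natural to ask what happens under $\CH$ alone.

\begin{problem}
Is it consistent with $\CH$ that Suslin lines exist but none of them is $2$-entangled?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ab} U. Abraham, \emph{Proper forcing}, Handbook of Set Theory, Springer, 2010, 333--394.

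\bibitem{AS81} U. Abraham and S. Shelah, \emph{Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic}, Israel J. Math. 38 (1981), 161--176.

\bibitem{AS85} U. Abraham and S. Shelah, \emph{Isomorphism types of Aronszajn trees}, Israel J. Math. 50 (1985), 75--113.

\bibitem{BMR} J. Baumgartner, J. Malitz and W. Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. 67 (1970), 1748--1753.

\bibitem{CLN} R. Carroy, M. Levine and L. Notaro, \emph{Some questions on entangled linear orders}, arXiv:2507.17503.

\bibitem{Cr} J. Cruz Chapital, \emph{There may be an $n$-entangled set but no $n+1$-entangled sets}, preprint, 2025.

\bibitem{DJ} K. Devlin and H. Johnsbr{\aa}ten, \emph{The Souslin Problem}, Lecture Notes in Math. 405, Springer, 1974.

\bibitem{Fa} I. Farah, \emph{OCA and towers in $\mathcal P(\mathbb N)/\mathrm{fin}$}, Comment. Math. Univ. Carolin. 37 (1996), 861--866.

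\bibitem{Kr} J. Krueger, \emph{Entangledness in Suslin lines and trees}, Topology Appl. 275 (2020); arXiv:1910.08793.

\bibitem{KS} J. Krueger and \v S. Stejskalov\'a, \emph{Forcing over a free Suslin tree}, arXiv:2402.00226.

\bibitem{Ku} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{MP} C. Mart\'inez-Ranero and L. Polymeris, \emph{Entangled Suslin lines and OGA}, arXiv:2512.01065.

\bibitem{Mi} T. Miyamoto, \emph{$\omega_1$-Souslin trees under countable support iterations}, Fund. Math. 142 (1993), 257--261.

\bibitem{To85} S. Todorcevic, \emph{Remarks on chain conditions in products}, Compositio Math. 55 (1985), 295--302.

\bibitem{To89} S. Todorcevic, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{Ve} B. Veli\v ckovi\'c, \emph{Applications of the open coloring axiom}, Set Theory of the Continuum, Springer, 1992, 137--154.

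\end{thebibliography}

\end{document}
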